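# Complete classification of rogue waves in the nonlocal $\mathcal{PT}$-symmetric nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves of the focusing nonlocal $\mathcal{PT}$-symmetric nonlinear Schrödinger (NLS) equation are classified without assuming that they are rational or free of collapse. Suppose that a solution is smooth outside a compact set of the $(x,t)$ plane, has bounded derivatives at infinity, and approaches the plane wave at the rate $(x^2+t^2)^{-\alpha/2}$. If $\alpha>1/2$, it is shown to coincide near infinity with an explicit rational solution, labelled uniquely by two nonnegative integers $m,n$ and $m+n$ real parameters. The exponent is sharp, since smooth non-rational rogue waves exist for $\alpha=1/2$. As a consequence, the conjecture of B. Yang and J. Yang that their Gram determinants give all rational rogue waves is proved. It is also shown that every wave with $m\ne n$ collapses.

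## 1. Introduction

A rogue wave is a disturbance of a uniform background that is localized in both space and time. The prototype is Peregrine's rational solution of the focusing NLS equation [1]. Its higher-order analogues have been constructed from Baker–Akhiezer functions, Darboux transformations and bilinear equations [2–6]. These methods produce solutions, but they do not show that no others exist.

This question is of particular interest for the nonlocal NLS equation of Ablowitz and Musslimani [7],
$$
iu_t(x,t)=u_{xx}(x,t)+2u^2(x,t)\,u^*(-x,t),\tag{1.1}
$$
where the asterisk denotes complex conjugation. B. Yang and J. Yang [8] found three types of rogue waves for it, with denominators of degrees $n(n+1)$, $n(n-1)+1$ and $n^2$. They observed that the last two types seem always to collapse, and they asked whether further types exist. In [9] they found further types, given by block Gram determinants, and conjectured that this larger list is complete. To our knowledge the conjecture has remained open. Rogue waves are rational by definition in [9], so one can also ask whether localization forces rationality.

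The closest result of this kind that we know is due to Liu, Wei and Yang [10]. They proved that real lump-type solutions of the Boussinesq equation are rational, using the robust inverse scattering transform of Bilman and Miller [11]. Their equation is elliptic and their solutions are regular on the whole plane. Equation (1.1) supports dispersive radiation, and its rogue waves may be singular.

In this article we classify the localized solutions of (1.1), using the equation only outside a compact set. We show that decay faster than the inverse square root of the space-time distance forces rationality, and that this threshold is exact. We deduce the conjecture of [9] and the collapse property observed in [8].

## 2. Classification of rogue wave solutions

Throughout, $\rho=(x^2+t^2)^{1/2}$ and $d_m=m(m+1)/2$. The coefficient of $s^j$ in a series $F$ is written $[s^j]F$.

**Definition.** Let $K\subset\mathbb R^2$ be compact, possibly empty, and invariant under $x\to-x$. A $C^\infty$ solution of (1.1) on $\mathbb R^2\setminus K$ is a *rogue wave with decay exponent* $\alpha$ if, as $\rho\to\infty$, each partial derivative of $u$ is bounded and
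$$
u=e^{-2it}+O(\rho^{-\alpha}).\tag{2.1}
$$

Let $m,n\ge0$ be integers and $N=m+n$. For real $a_1,\dots,a_m,b_1,\dots,b_n$, put
$$
a(s)=i\sum_{j=1}^m a_js^{2j-1},\qquad b(s)=i\sum_{j=1}^n b_js^{2j-1},
$$
and define the Schur polynomials
$$
\begin{aligned}
f_j^+(k)&=[s^{2j-1}]\exp\big(ks+x\sinh s-it\sinh2s+a(s)\big),\\
f_j^-(k)&=[s^{2j-1}]\exp\big(ks-x\sinh s-it\sinh2s+b(s)\big).
\end{aligned}
$$
With columns indexed by $l=0,\dots,N-1$, set
$$
\tau_k=\det\begin{pmatrix}\big(f_j^+(k+l-\frac{N-1}2)\big)_{1\le j\le m}\\[2pt] \big((-1)^lf_j^-(k+l-\frac{N-1}2)\big)_{1\le j\le n}\end{pmatrix},
\qquad u_{m,n}=e^{-2it}\frac{\tau_1}{\tau_0}.\tag{2.2}
$$
The empty determinant is $1$.

**Theorem 1.** *The function $u=u_{m,n}$ is a rogue wave with decay exponent $1$. For a constant $c\neq0$ depending only on $m,n$,*
$$
\tau_0=c\,(x-2it)^{d_m}(x+2it)^{d_n}+(\text{terms of lower degree}).\tag{2.3}
$$
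*Moreover,*
$$
u(x,t)\,u^*(-x,t)=1+\partial_x^2\log\tau_0,\tag{2.4}
$$
$$
e^{2it}u=1+\frac{d_m}{x-2it}-\frac{d_n}{x+2it}+O(\rho^{-2}).\tag{2.5}
$$

Our main result is the converse.

**Theorem 2.** *Let $u$ be a rogue wave with decay exponent $\alpha>1/2$. There are unique $m,n$ and unique real $a_j,b_j$ such that $u=u_{m,n}$ outside a compact set. The equality holds on every horizontal half-line that does not meet $K$. In particular, it holds on all of $\mathbb R^2\setminus K$ if $K$ is empty, finite or convex.*

**Theorem 3.** *There are rogue waves with decay exponent $1/2$ that are smooth on $\mathbb R^2$ and for which $e^{2it}u$ is not rational.*

**Theorem 4.** *If $u\not\equiv0$ solves (1.1) and $e^{2it}u$ is rational in $(x,t)$, then $u$ equals some $u_{m,n}$ times a constant of modulus one. The functions $u_{m,n}$ are exactly the Gram determinant solutions of [9, Theorem 1]. Hence the conjecture of [9] is true.*

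**Theorem 5.** *The wave $u_{m,n}$ is bounded if and only if $\tau_0$ has no real zero. If $m\ne n$, then for all parameter values $\tau_0$ has at least $|d_m-d_n|$ real zeros $(x,t)$, counted with their multiplicities in $x$. If $m=n$, the parameters giving bounded waves form an open set that contains the diagonal $a=b$.*

**Remark 1.** By Theorem 4, the solutions in Theorem 1 and their degrees are those of [9], written without redundant labels. For $m=n$, determinants like (2.2) go back to the work on the local NLS equation in [2,4]. The new results are Theorems 2–5.

## 3. Derivation of the classification

Put
$$
q=e^{2it}u,\qquad r(x,t)=q^*(-x,t),\qquad w=qr-1,\qquad y=-it .
$$
Then (1.1) gives
$$
q_y=q_{xx}+2wq,\qquad -r_y=r_{xx}+2wr.\tag{3.1}
$$
In terms of $\phi=\log q$,
$$
\phi_y=\phi_{xx}+\phi_x^2+2w,\qquad w_y=(2\phi_x+2w\phi_x-w_x)_x.\tag{3.2}
$$
The system (3.1) is the compatibility condition of the Lax pair
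$$
\Phi_x=\begin{pmatrix}\kappa&-q\\ r&0\end{pmatrix}\Phi,\qquad
\Phi_y=V\Phi,\quad V=\begin{pmatrix}\kappa^2+qr-2&-\kappa q-q_x\\ \kappa r-r_x&-qr\end{pmatrix}.\tag{3.3}
$$
We write
$$
\kappa=z+z^{-1},\qquad \nu=z-z^{-1},\qquad \xi(z)=zx+z^2y .
$$
For $q=r=1$, the vector $e^{\xi}(1,1/z)^T$ solves (3.3).

### 3.1 A dressing lemma

We use the standard uniqueness argument for Baker–Akhiezer functions, as in [2]. Let $\mathcal W$ be a linear space of functions of $z$, defined by conditions that do not involve $(x,t)$ and are imposed away from $0$ and $\infty$. The two cases needed are (3.6) and (3.20). Call $h(z)$ *admissible* at $(x,t)$ if $e^\xi h\in\mathcal W$ and $h$ is meromorphic at $0$ and $\infty$.

In both cases the conditions can be differentiated with respect to parameters. So if $h$ is a smooth admissible family, then $h_x+zh$ and $h_y+z^2h$ are admissible. We need two more properties.

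- **(W1)** $\mathcal W$ is invariant under multiplication by entire functions of $\kappa$, and under $f(z)\mapsto z^{-1}f(1/z^*)^*$.
- **(W2)** An admissible function that is regular at $0$ and vanishes at $\infty$ is zero.

**Lemma 1.** *Assume (W1), and assume (W2) on an open set invariant under $x\to-x$. Let $\mu_1,\mu_2$ be smooth admissible families there, and suppose that for some functions $q,r$,*
$$
\begin{aligned}
\mu_1&=q+O(z),&\mu_2&=z^{-1}+O(1)&&(z\to0),\\
\mu_1&=1+O(z^{-1}),&\mu_2&=rz^{-1}+O(z^{-2})&&(z\to\infty).
\end{aligned}\tag{3.4}
$$
*Then $e^\xi(\mu_1,\mu_2)^T$ solves the $x$-equation in (3.3), $r(x,t)=q^*(-x,t)$, and $e^{-2it}q$ solves (1.1).*

*Proof.* The functions $\mu_{1x}+z\mu_1-\kappa\mu_1+q\mu_2$ and $\mu_{2x}+z\mu_2-r\mu_1$ vanish by (W2). This is the $x$-equation,
$$
\mu_{1x}=z^{-1}\mu_1-q\mu_2,\qquad \mu_{2x}=r\mu_1-z\mu_2.\tag{3.5}
$$
It gives $z\mu_{1x}\to-w$ as $z\to\infty$. Hence (W2) also applies to
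$$
e^{-\xi}(\partial_y-\partial_x^2-2w)(e^\xi\mu_1)=\mu_{1y}-\mu_{1xx}-2z\mu_{1x}-2w\mu_1 .
$$
Setting $z=0$ yields the first equation in (3.1).

Finally, $\xi(z)+\xi(1/z)=\kappa x+(\kappa^2-2)y$, so (W1) shows that $z^{-1}\mu_2(-x,t,1/z^*)^*$ is admissible at $(x,t)$. It equals $1$ at $\infty$ and $r^*(-x,t)$ at $0$. By (W2) it is $\mu_1$, and so $q(x,t)=r^*(-x,t)$. ∎

### 3.2 The determinant solutions

Here we prove Theorem 1. Let $\mathcal E$ be the ring of even holomorphic germs at $s=0$. For $k\in\mathbb Z$ define
$$
W_k=s^{-k}\mathcal E+s^{k+1}\mathcal E=W_{-k-1}.
$$
For $k\ge0$, a germ $F$ lies in $W_k$ exactly when $s^kF$ is holomorphic and its coefficients of $s,s^3,\dots,s^{2k-1}$ vanish. Let $\mathcal W$ consist of the functions holomorphic on $\mathbb C\setminus\{0,\pm1\}$ with
$$
e^{s/2+a(s)}f(e^s)\in W_m,\qquad e^{s/2+b(s)}f(-e^s)\in W_n.\tag{3.6}
$$
Property (W1) holds because $\kappa=\pm2\cosh s$ is even, $a(-s^*)^*=a(s)$ and $b(-s^*)^*=b(s)$.

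Let $\Pi=(z-1)^m(z+1)^n$. An admissible function has the form $P/\Pi$ with $P$ a Laurent polynomial. After invertible even factors are removed, (3.6) becomes $C[P]=0$, where the column $C[P]\in\mathbb C^N$ has the entries
$$
\begin{aligned}
&[s^{2j-1}]\,P(e^s)\,e^{-(N-1)s/2+x\sinh s+y\sinh2s+a(s)}&&(1\le j\le m),\\
&[s^{2j-1}]\,P(-e^s)\,e^{-(N-1)s/2-x\sinh s+y\sinh2s+b(s)}&&(1\le j\le n).
\end{aligned}
$$
By (2.2),
$$
\tau_0=\det(C[1],\dots,C[z^{N-1}]),\qquad (-1)^n\tau_1=\det(C[z],\dots,C[z^N]).
$$
So wherever $\tau_0\ne0$, (W2) holds and there are unique admissible $\mu_1,\mu_2$ of the form (3.4). Their coefficients have denominator $\tau_0$. The polynomial $\Pi\mu_1$ is monic of degree $N$, and Cramer's rule gives
$$
\mu_1|_{z=0}=\tau_1/\tau_0.\tag{3.7}
$$

To find degrees, note that $\tau_k$ is obtained from $\tau_0$ by adding $ks$ to both $a$ and $b$. Regard it as a polynomial in $(x,t,k)$. Replace the basis $1,\dots,z^{N-1}$ by
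$$
(z-1)^l(z+1)^n\quad(0\le l<m),\qquad (z-1)^m(z+1)^l\quad(0\le l<n).
$$
Suppose $P$ vanishes to order $l$ at $\pm1$. The $j$th entry in the corresponding block then has leading part $(k\pm x+2y)^{2j-1-l}/(2j-1-l)!$, up to a nonzero factor independent of $j$. The entry is zero if $l>2j-1$.

In the Laplace expansion along the first $m$ rows, the term using the first $m$ columns has strictly the smallest total vanishing order. Its two factors have as leading parts the Wronskians of $X,X^3/3!,X^5/5!,\dots$ at $X=k\pm x+2y$, and these are nonzero monomials. Therefore the leading homogeneous part of $\tau_k$ is
$$
c\,(x-2it+k)^{d_m}(x+2it-k)^{d_n},\qquad c\ne0.
$$
This proves (2.3) and (2.5). Together with Lemma 1, it shows that $u_{m,n}$ is a rogue wave with decay exponent $1$.

Replacing any of the new columns by $C[\Pi]$ lowers the degree. So Cramer's rule gives $\mu_1\to1$ as $x\to\pm\infty$, and (3.5) gives
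$$
(\mu_1,\mu_2)\to(1,1/z)\qquad(x\to\pm\infty).\tag{3.8}
$$

Finally, $\pm\sinh s=z\mp\cosh s$ for $z=\pm e^s$. Thus $\partial_xC[P]=C[zP]-\Lambda C[P]$ with a constant matrix $\Lambda$, and
$$
\partial_x\tau_0=\det(C[1],\dots,C[z^{N-2}],C[z^N])-(\operatorname{tr}\Lambda)\tau_0 .
$$
The coefficient of $z^{N-1}$ in $\Pi\mu_1$ is therefore $-\partial_x\log\tau_0$ plus a constant. Since $z\mu_{1x}\to-w$, we obtain (2.4). ∎

### 3.3 Improvement of the decay rate

We now begin the proof of Theorem 2.

**Proposition 1.** *For a rogue wave with $\alpha>1/2$, the functions $\nabla\phi$ and $w$ and all their derivatives are $O(\rho^{-2})$.*

Let $X^\beta$ be the space of smooth functions on $\mathbb R^2$ that are $O(\rho^{-\beta})$ together with all their derivatives. Let $Y^s$ be the space of smooth functions whose derivatives of all orders $\ge0$ lie in $(1+\rho)^{-s}L^2$. Then
$$
X^\beta Y^s\subset Y^{\beta+s},\qquad Y^s\subset X^s,\qquad X^\beta\subset Y^s\quad(s<\beta-1).
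$$
A Fourier multiplier $h(D)$ preserves each of these spaces if $h$ is smooth and all its derivatives grow at most polynomially. Indeed, for large $J$ the kernel of $h(D)(1-\Delta)^{-J}$ is bounded by any prescribed negative power of $1+\rho$.

By interpolation on unit discs, every derivative of $q-1$ is $O(\rho^{-\alpha'})$ for each $\alpha'<\alpha$. Decrease $\alpha$ slightly, and extend $\phi=\log q$ smoothly from the exterior of a large disc. We may then assume $\phi\in X^\alpha$ with $1/2<\alpha<1$. Eliminating $w$ from (3.2) gives
$$
\phi_{yy}-4\phi_{xx}-\phi_{xxxx}=(\phi_x^2)_y+2(\phi_x\phi_y-\phi_x^3)_x+g,\qquad g\in C_c^\infty .
$$
We write this as
$$
p(D)\phi=\nabla\cdot Q(\nabla\phi)+g,\tag{3.9}
$$
where $Q=Q_2+Q_3$ has a quadratic and a cubic part. In the Fourier variables $(\eta,\omega)$ dual to $(x,t)$,
$$
p=\omega^2+4\eta^2-\eta^4=-(\eta^2-\ell^2)(\eta^2+\ell^2-4),\qquad \ell(\omega)=\big(2+\sqrt{4+\omega^2}\big)^{1/2}\ge2 .
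$$
The real zeros of $p$ are the origin and the two curves $\eta=\pm\ell(\omega)$. All derivatives of $\ell$ of positive order are bounded.

Let $\chi_0$ be a smooth cutoff equal to $1$ near the origin and supported in the disc of radius $1/2$. Let $\chi_1=\vartheta(\eta-\ell)+\vartheta(\eta+\ell)$, where $\vartheta$ is smooth, even, equal to $1$ near $0$, and supported in $[-1/4,1/4]$. Set $\chi_2=1-\chi_0-\chi_1$ and $\phi_j=\chi_j(D)\phi\in X^\alpha$. We estimate the three parts in turn.

**The part away from the zeros.** On $\operatorname{supp}\chi_2$, $|p|$ is bounded below. So $\phi_2$ lies in every $X^\beta$ or $Y^s$ that contains $Q(\nabla\phi)$.

**The part near the origin.** Let $G$ be the smooth kernel with Fourier transform $i(\eta,\omega)\chi_0/p$. Replacing $p$ by $\omega^2+4\eta^2$ changes this symbol by one that vanishes to first order at the origin. A dyadic decomposition therefore gives
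$$
G=c_0\nabla\log(x^2+4t^2)+O(\rho^{-3}),\quad c_0\ne0,\qquad \nabla G\in X^2 .
$$
Convolution with $\nabla G$ maps
$$
\begin{aligned}
&X^\beta\to X^{\beta'}&&(0<\beta'<\beta\le2),\\
&X^\beta\to X^2&&(\beta>2),\\
&Y^s\to Y^{s'}&&(s>0,\ s'<\min(s,1)).
\end{aligned}\tag{3.10}
$$
The first two statements follow by taking absolute values. The third is Schur's test with the test function $(1+\rho)^{-1}$.

If $Q^1,Q^2$ are the components of $Q(\nabla\phi)$, then
$$
\nabla\phi_0=G_x*Q^1+G_t*Q^2+G*g.\tag{3.11}
$$
Indeed, the difference of the two sides has Fourier support at the origin and tends to zero at infinity.

Fix $\gamma\in(1,2\alpha)$. Then (3.10) and (3.11) give $\nabla\phi_0=G\int g+O(\rho^{-\gamma})$. As $\phi_0$ is bounded, integration along the $x$-axis forces $\int g=0$. Hence
$$
G*g\in X^2,\qquad \nabla\phi_0,\ \nabla\phi_2\in X^\gamma.\tag{3.12}
$$

**The part near the curves.** We use a version of Agmon's division lemma [12].

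**Lemma 2.** *If $f\in Y^{-1/2}$ has Fourier support in $\operatorname{supp}\chi_1$, and $p(D)f\in Y^s$ with $s>1/2$, then $f\in Y^{s-1}$.*

*Proof.* Treat the two curves separately, say $\eta=\ell$. Near it, $|p/(\eta-\ell)|\ge1$, so $(D_x-\ell(D_t))f\in Y^s$. Define $h$ by $\hat h(\eta,\omega)=\hat f(\eta+\ell(\omega),\omega)$. This shear and its inverse have bounded derivatives. They preserve all Sobolev spaces in $(\eta,\omega)$, and hence all the spaces $Y^s$. Thus $h\in Y^{-1/2}$ and $h_x\in Y^s$.

On almost every horizontal line, $h$ has limits at $x=\pm\infty$. They vanish because $(1+|x|)^{-1/2}\notin L^2$. Hardy's inequality on the two half-lines gives
$$
\int(1+|t|+|x|)^{2s-2}|h|^2dx\le\frac4{(2s-1)^2}\int(1+|t|+|x|)^{2s}|h_x|^2dx .
$$
Integrate in $t$, and apply the same argument to each derivative of $h$. ∎

The lemma applies to $\phi_1$ because $X^\alpha\subset Y^{-1/2}$. It loses one power of $\rho$, which is more than a quadratic term gains. This loss is overcome by the absence of three-wave resonances.

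Suppose three points $(\eta_j,\omega_j)$ of $\operatorname{supp}\chi_1$ have sum zero, and put $\ell_j=\ell(\omega_j)$. We may assume $|\eta_3|=|\eta_1|+|\eta_2|$, so that $\ell_3\ge\ell_1+\ell_2-3/4$. But $\ell^2$ is subadditive and $\ell\ge2$, so
$$
\ell_3^2\le\ell_1^2+\ell_2^2\le(\ell_1+\ell_2-1)^2 .
$$
This is a contradiction with a uniform margin. Hence $\chi_1(D)Q_2(\nabla\phi_1)=0$. Also $\chi_1(D)Q(\nabla\phi_0)=0$, because $Q(\nabla\phi_0)$ has Fourier support in $|\eta|\le3/2$. Thus
$$
p(D)\phi_1=\chi_1(D)(\nabla\cdot\widetilde Q+g),\qquad \widetilde Q=Q(\nabla\phi)-Q_2(\nabla\phi_1)-Q(\nabla\phi_0).\tag{3.13}
$$
Each term of $\widetilde Q$ is a component of $\nabla\phi_1$ or $\nabla\phi_2$ times a *coefficient*. The coefficient is either a component of $\nabla\phi_0$ or $\nabla\phi_2$, or a product of two components of the $\nabla\phi_j$. By (3.12), all coefficients lie in $X^\gamma$.

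*Proof of Proposition 1.* Suppose $\nabla\phi\in Y^s$ with $-1/2\le s<1$, as is true for $s=-1/2$. Then $\widetilde Q\in Y^{s+\gamma}$, and Lemma 2 gives $\phi_1\in Y^{s+\gamma-1}$. Also $Q(\nabla\phi)\in Y^{s+\alpha}$, so $\nabla\phi_0,\nabla\phi_2\in Y^{s'}$ for $s'<\min(s+\alpha,1)$. Since $\gamma>1$, iteration gives $\nabla\phi\in Y^s$ for all $s<1$.

One more use of Lemma 2 gives $\phi_1\in Y^\beta$ for some $\beta\in(1,\gamma)$. Hence $\nabla\phi\in X^\beta$ and $Q(\nabla\phi)\in X^{2\beta}$. It follows that $\nabla\phi_0\in X^2$ and $\phi_2\in X^{2\beta}\subset X^2\cap Y^\beta$.

All coefficients in $\widetilde Q$ now lie in $X^2$. So $\widetilde Q\in Y^{2+\beta}$ and $\phi_1\in Y^{1+\beta}\subset X^2$. Thus $\nabla\phi\in X^2$, and (3.2) gives the claim for $w$. ∎

### 3.4 Wave functions on the exterior domain

Put $\theta=\phi_x$ and $\Omega=\{\max(|x|,|t|)>R\}$. Here $R$ is so large that $u$ is smooth and $|q-1|<1/2$ on the closure of $\Omega$.

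**Proposition 2.** *The Lax pair (3.3) has a solution $\Phi=e^\xi\mu$ on $\Omega$ with the following properties. The vector $\mu$ is rational in $z$, with poles at most at $0,\infty,\pm1$. Its first component satisfies $\mu_1(\infty)=1$ and $\mu_1(0)=q$. Moreover,*
$$
\det\big(\mu(z),\mu(1/z)\big)=\nu,\qquad \mu_2(x,t,z)=z^{-1}\mu_1(-x,t,1/z^*)^*.\tag{3.14}
$$

*Proof.* **Jost solutions.** Write $\mu_1=A+B$ and $q\mu_2=A/z+zB$. Then (3.5) becomes
$$
A_x=-H/\nu,\qquad B_x=-\nu B+H/\nu,\qquad H=(w+\theta/z)A+(w+z\theta)B .
$$
For $z\ne0,\pm1$ with $\pm\operatorname{Re}\nu\le0$, define $\Phi^\pm$ by the Volterra equations
$$
A=1-\frac1\nu\int_{\pm\infty}^xH\,dx',\qquad B=\frac1\nu\int_{\pm\infty}^xe^{-\nu(x-x')}H\,dx'.\tag{3.15}
$$
These solutions exist on the connected set $\{|t|>R\}\cup\{\pm x>R\}$. They are continuous in $z$ and holomorphic where $\operatorname{Re}\nu\ne0$. They obey
$$
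|A-1|+|B|\le e^{2I}-1,\qquad I=\frac1{|\nu|}\int\big(|w|+(|z|+|z|^{-1})|\theta|\big)dx',\tag{3.16}
$$
with the same range of integration as in (3.15).

They also satisfy the second equation in (3.3). Indeed, $\Phi^\pm_y-V\Phi^\pm$ solves the $x$-equation, and by Proposition 1 it is $o(|e^\xi|)$ as $x\to\pm\infty$. It therefore solves the homogeneous form of (3.15) and vanishes.

**Absence of scattering.** Let $\Sigma$ be the set of $z\ne0,\pm1$ with $\operatorname{Re}\nu=0$. It consists of the imaginary axis and the unit circle. For $z\in\Sigma$, on each of the half-planes $t>R$ and $t<-R$,
$$
\Phi^-(z)=S_1\Phi^+(z)+S_2\Phi^+(1/z),
$$
with constants that might depend on the half-plane. Let $x\to+\infty$ in (3.16) for $\Phi^-$. Proposition 1 gives
$$
|S_1-1|+|S_2e^{i\nu\kappa t}|=O(1/|t|).\tag{3.17}
$$
Thus $S_1=1$.

For imaginary $z$, the number $\nu\kappa$ is real, so $S_2=0$ on both half-planes. Then $\Phi^+(z)$ and $\Phi^-(z)$ patch to a single-valued solution on $\Omega$. With the solution for $1/z$, it forms a basis. So the monodromy of (3.3) around the excluded square is trivial for imaginary $\kappa$. The monodromy is entire in $\kappa$, and hence is trivial for all $\kappa$.

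Consequently (3.3) has a fundamental matrix $F(x,t,\kappa)$ on $\Omega$ that is entire in $\kappa$. As in [11], we normalize it to be the identity at a point, here $(0,t_0)$ with $t_0=2R$. Both Jost solutions now extend to $\Omega$, so $S_2$ is the same on the two half-planes. For $|z|=1$, choose the sign of $t$ so that $|e^{i\nu\kappa t}|\ge1$. Then (3.17) again gives $S_2=0$.

By Morera's theorem, $\Phi^\pm$ glue to one solution $\Phi=F\,\Phi(0,t_0,z)$, holomorphic for $z\ne0,\pm1$. On $\Sigma$, the determinant in (3.14) is independent of $(x,t)$, and its limit as $x\to\infty$ is $\nu$. Also, the vector $z^{-1}(\mu_2,\mu_1)^T(-x,t,1/z^*)^*$ solves (3.5) and has the same limits as $\mu$. Thus (3.14) holds on $\Sigma$, and everywhere by continuation.

**The points $0$ and $\infty$.** For $|t|>R$, (3.16) gives $\mu=O(|\kappa|)$ as $\kappa\to\infty$. To reach the points of $\Omega$ with $|t|\le R$, put
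$$
T=\begin{pmatrix}1&q/\kappa\\ r/\kappa&1\end{pmatrix}.
$$
Conjugation by $T$ removes the terms of order $\kappa$ in $V$, so
$$
\partial_t(T^{-1}\mu)=-i\big[\operatorname{diag}(z^{-2},-z^2)+O(1)\big]T^{-1}\mu .
$$
Only one diagonal entry is large. Integrate vertically from $t=2R$ or from $t=-2R$, choosing the direction in which that entry causes no growth. Gronwall's inequality gives $\mu=O(|\kappa|)$ here too. Hence $\mu$ is meromorphic at $0$ and $\infty$ at every point of $\Omega$.

We may therefore compute $\mu_1(\infty)$ and $\mu_1(0)$ along a real half-axis on which (3.15) holds. There $A$ and $B$ are bounded, and $B\to0$ by dominated convergence. As $z\to\infty$ we get $A\to1$. As $z\to0$ the first equation tends to $A=1+\int_{\pm\infty}^x\theta A\,dx'$, whose solution is $q$. Thus $\mu_1(\infty)=1$ and $\mu_1(0)=q$.

**The points $\pm1$.** On the line $t=t_0$, (3.5) gives
$$
\mu_{1xx}+(\nu-\theta)\mu_{1x}+(w+\theta/z)\mu_1=0,\qquad \mu_{1x}=-\nu B .
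$$
Let $z$ be near $\pm1$ and set $E=|\mu_1|+(1+|x|)|\mu_{1x}|$. Recall that $w,\theta=O(x^{-2})$. By (3.16), $E\le C$ at the point $|x|=1/|\nu|$ on the side where the Jost solution is normalized. The differential equation gives
$$
|E_x|\le\Big(\frac C{1+|x|}+|\nu|\Big)E .
$$
Hence $E\le C|\nu|^{-C}$ at $x=0$. So $\Phi(0,t_0,z)$ has at most poles at $\pm1$. Since $F$ is entire, the same holds throughout $\Omega$. ∎

### 3.5 Completeness of the determinant solutions

We now finish the proof of Theorem 2.

**Existence of the parameters.** Let $v(s)=\Phi(0,t_0,e^s)$. By (3.14), $\det(v(s),v(-s))$ has a simple zero at $s=0$, so $v$ does not vanish there. Write $v=s^{-m}\tilde v$, where $m\ge0$, $\tilde v$ is holomorphic and $\tilde v(0)\ne0$. The second identity in (3.14) gives
$$
v_2(s)=e^{-s}e^{-2it_0\cosh2s}\,v_1(-s^*)^*.\tag{3.18}
$$
In particular, both components of $\tilde v(0)$ are nonzero. The first identity gives
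$$
\tilde v_1(s)\tilde v_2(-s)-\tilde v_2(s)\tilde v_1(-s)=O(s^{2m+1}).
$$
So the odd parts of $\log\tilde v_1$ and $\log\tilde v_2$ agree up to $O(s^{2m+1})$. Define an odd polynomial $a$ of degree less than $2m$ by
$$
(\log\tilde v_j)_{\rm odd}=-s/2-a(s)+O(s^{2m+1}),\qquad j=1,2.\tag{3.19}
$$
Then $e^{s/2+a(s)}v_j\in W_m$ for both $j$. Substituting (3.19) into (3.18) gives $a(s^*)^*=-a(s)$, so the coefficients of $a$ are purely imaginary. The same argument at $z=-e^s$ produces $n$ and $b$.

The matrix $F$ is even in $s$, so $\Phi_1$ satisfies (3.6) at every point of $\Omega$. By Proposition 2, $\mu_1$ is then the normalized admissible function of Section 3.2 wherever $\tau_0\ne0$. By (3.7) and (2.3), $u=u_{m,n}$ outside a compact set.

**Uniqueness.** Formula (2.5) determines $m$ and $n$. For any parameters representing $u$, the vector $\mu$ of Section 3.2 solves (3.5) and has the limits (3.8). So it is the vector of Proposition 2. Its first component has a pole of exact order $m$ at $z=1$ when $(x,t)=(0,t_0)$. Condition (3.6) therefore forces (3.19), which determines $a$. The same holds for $b$.

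**Continuation along horizontal lines.** This is the usual unique continuation property of Schrödinger operators (see [13]). We include the short proof. Consider a half-line $\{x\ge x_1,\ t=t_1\}$ that misses $K$; half-lines pointing left are treated in the same way.

Assume first that $\tau_0\ne0$ on it. Let $(\tilde q,\tilde r)$ correspond to $u_{m,n}$, and set $f=(q-\tilde q,(r-\tilde r)^*)$. Near the half-line, $|Lf|\le C|f|$ with $L=i\partial_t-\partial_x^2$, and $f=0$ for large $x$. Translate coordinates so that $(x_1,t_1)=(2,0)$, and let $\psi=x^2/2-Mt^2$.

The symmetric and antisymmetric parts of $e^{\lambda\psi}Le^{-\lambda\psi}$ are
$$
i\partial_t-\partial_x^2-\lambda^2x^2\qquad\text{and}\qquad 2i\lambda Mt+2\lambda x\partial_x+\lambda .
$$
Their commutator is $4\lambda^3x^2-4\lambda\partial_x^2-2\lambda M$. Thus, for $h\in C_c^\infty(\{x>1\})$ and $\lambda>0$,
$$
\|e^{\lambda\psi}Lh\|_2^2\ge(4\lambda^3-2\lambda M)\|e^{\lambda\psi}h\|_2^2 .
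$$
Apply this to $f$ times a cutoff to a thin neighbourhood of the half-line. For large $M$, the errors from the cutoff are supported where $\psi\le2-\delta$, for some $\delta>0$. Letting $\lambda\to\infty$ gives $f=0$ on the half-line, where $\psi\ge2$.

If $\tau_0$ had zeros on the half-line, this argument would apply to the right of the last one. Then (2.4) would make $qr$ unbounded at that zero, contrary to smoothness. So there are no such zeros.

For empty or convex $K$, the half-lines cover $\mathbb R^2\setminus K$. For finite $K$ they cover a dense subset, and the claim follows by continuity. Theorem 2 is proved. ∎

### 3.6 Non-rational waves at the critical exponent

To prove Theorem 3, take a real, even, nonnegative $\varphi\in C_c^\infty(\mathbb R)$, not identically zero and supported in $1\le|\sigma|\le2$. Let $\Gamma$ be the upward segment $\zeta=ie^\sigma$, $|\sigma|\le2$, and let $\epsilon>0$. Let $\mathcal W$ consist of the functions holomorphic off $\Gamma\cup\{0\}$ whose boundary values on $\Gamma$ are continuous and satisfy
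$$
f_+(\zeta)-f_-(\zeta)=\epsilon\,\varphi(\sigma)\,\zeta^{-1}f(1/\zeta).\tag{3.20}
$$
The map $z\mapsto1/z^*$ sends $\sigma$ to $-\sigma$ and preserves each side of $\Gamma$. Direct substitution then verifies (W1).

We have $e^{\xi(1/\zeta)-\xi(\zeta)}=e^{-2i\Theta}$, with the real phase $\Theta=x\cosh\sigma+t\sinh2\sigma$. By the Plemelj formula, the admissible functions of the form (3.4) are the solutions of
$$
\mu(z)=\binom1{1/z}+\frac\epsilon{2\pi i}\int\frac{\varphi(\sigma)e^{-2i\Theta}\mu(1/\zeta)}{\zeta-z}\,d\sigma.\tag{3.21}
$$
The segment $1/\Gamma$ lies in the lower half-plane, at positive distance from $\Gamma$. For small $\epsilon$, (3.21) is therefore a contraction on $C(1/\Gamma)$, uniformly in $(x,t)$. This gives existence and (W2) on all of $\mathbb R^2$. Differentiation shows that each derivative of $\mu(1/\zeta)$ in $(x,t,\sigma)$ is uniformly bounded.

By Lemma 1 we obtain a smooth solution of (1.1) with bounded derivatives, and
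$$
q-1=-\frac\epsilon{2\pi}\int e^{-2i\Theta}\,\varphi(\sigma)e^{-\sigma}\mu_1(1/\zeta)\,d\sigma .
$$
The linear map $(x,t)\mapsto(\Theta_\sigma,\Theta_{\sigma\sigma})$ has determinant $2\cosh\sigma\,(2\sinh^2\sigma-1)$, which is nonzero on $\operatorname{supp}\varphi$. So $|\Theta_\sigma|+|\Theta_{\sigma\sigma}|\ge c\rho$ there, and van der Corput's lemma gives $q-1=O(\rho^{-1/2})$.

At $t=0$ there is no stationary point on the support, so $q(x,0)-1$ decays faster than any power of $x$. However,
$$
q(0,0)-1=-\frac{\epsilon}{2\pi}\int\varphi e^{-\sigma}d\sigma+O(\epsilon^2)\ne0 .
$$
Hence $q$ is not rational. ∎

### 3.7 Rational solutions and Gram determinants

We now prove Theorem 4.

**Rational solutions are localized.** Let $q\ne0$ be a rational solution, with $q\sim c(t)x^d$ as $x\to\infty$. By (3.1), $2(qr-1)=ic'/c+O(1/x)$, so $d\le0$. If $d<0$, then $ic'/c=-2$, which is impossible for rational $c$. So $d=0$, and $ic'/c=2(|c|^2-1)$ is real. Then $|c|$ is constant, and so is $c'/c$. Rationality forces $c'=0$ and $|c|=1$. We normalize $c=1$.

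Next we examine the poles in $x$ at generic $y$, in the manner of [14]. Let $q$ have a pole of order $k\ge1$ at $x_0(y)$, and put $\varepsilon=x-x_0$. The first equation in (3.1) gives $2w\sim-k(k+1)\varepsilon^{-2}$, so $r$ is of order $\varepsilon^{k-2}$. The second equation then gives $k(k+1)=(2-k)(3-k)$, that is, $k=1$. The same applies to poles of $r$. Thus
$$
q=\frac{q_0}\varepsilon(1+q_1\varepsilon+\cdots),\qquad r=-\frac1{q_0\varepsilon}(1+r_1\varepsilon+\cdots).
$$
Computing the residue of $2w$ directly and from the two equations, we get
$$
-2(q_1+r_1)=x_0'+2q_1=-x_0'+2r_1 .
$$
So the residue vanishes. Hence $w=\partial_x^2\log\tau$, where $\tau=\prod_{j=1}^d(x-x_j(y))$ and $d$ now denotes the number of poles. Also, $\tau q$ is a polynomial in $x$.

Expand $\phi=\sum_{k\ge1}\phi_k(y)x^{-k}$ and $w=\sum_{k\ge2}w_k(y)x^{-k}$ at $x=\infty$. By (3.2),
$$
\begin{aligned}
\phi_k'&=2w_k+(k-1)(k-2)\phi_{k-2}+\sum_{j+l=k-2}jl\,\phi_j\phi_l,\\
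w_k'&=(k-1)(k-2)(2\phi_{k-2}-w_{k-2})+2(k-1)\sum_{j+l=k-2}l\,w_j\phi_l .
\end{aligned}\tag{3.22}
$$
By induction, $\phi_k$ and $w_k$ are polynomials in $y$ of degrees at most $k-1$ and $k-2$. Since $w_{l+2}=-(l+1)\sum_jx_j^l$, Newton's identities show that $\tau$ is a polynomial in $(x,y)$ of total degree $d$. The bounds on $\phi_k$ show that $\tau(q-1)$ is a polynomial of total degree at most $d-1$.

Write the leading part of $\tau$ as $\prod_j(x-c_jy)$. The highest powers of $y$ in (3.22) give $\sum_jc_j^{l+2}=4\sum_jc_j^l$ for all $l\ge0$. By the Vandermonde determinant, each $c_j$ is $\pm2$. Therefore $|\tau|\ge\rho^d/2$ for large $\rho$, and $u$ is a rogue wave with decay exponent $1$. Theorem 2 now gives $u=u_{m,n}$.

**Identification with the solutions of [9].** Those solutions are labelled by nonnegative integers with $N_1+N_2=M_1+M_2=L$. Let
$$
\mathcal I=\{1,3,\dots,2N_1-1\}\cup\{0,2,\dots,2N_2-2\},
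$$
and define $\mathcal J$ in the same way from $M_1,M_2$. The solutions are $e^{-2it}\sigma_1/\sigma_0$, where, up to a factor independent of $k$,
$$
\sigma_k=\det_{l\in\mathcal I,\,j\in\mathcal J}\ [s^l\tilde s^j]\,\frac{\mathcal A(s)\mathcal B(\tilde s)}{e^s+e^{\tilde s}}\,e^{k(s-\tilde s)+\xi(e^s)-\xi(-e^{\tilde s})}.\tag{3.23}
$$
This is the generating-function form of Eqs. (46)–(48) and (54) in the arXiv version of [9].

The constraints (12)–(14) there say that $\mathcal A-1$ is odd and $e^{-s}\mathcal A(s)\mathcal A(s^*)^*$ is even, and likewise for $\mathcal B$. Equivalently,
$$
\mathcal A=1+\tanh\big(s/2+a(s)\big),\qquad \mathcal B=1+\tanh\big(s/2-b(s)\big),
$$
with odd series $a,b$ having imaginary coefficients. Only finitely many coefficients enter, so we may take $a,b$ to be polynomials. Up to invertible even factors, $\mathcal A$ is $e^{s/2+a}$ and $e^s/\mathcal B$ is $e^{s/2+b}$.

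Put $Z(\tilde s)=\mathcal B(\tilde s)e^{-\xi(-e^{\tilde s})}$, and consider
$$
h(z)=h_\infty+\sum_{j\in\mathcal J}h_j\,[\tilde s^j]\frac{Z(\tilde s)}{z+e^{\tilde s}},\qquad
[s^l]\,\mathcal A(s)e^{\xi(e^s)}h(e^s)=0\quad(l\in\mathcal I).\tag{3.24}
$$
The matrix of this linear system for the $h_j$ is that of $\sigma_0$. At $z=1$, the conditions say that
$$
\mathcal A(s)e^{\xi(e^s)}h(e^s)\in s^{2N_2}\mathcal E+s^{2N_1+1}\mathcal E=s^LW_{N_1-N_2}.
$$
At $z=-1$, the difference $Z(\tilde s)/(e^{\tilde s}-e^s)-e^{-s}Z(s)/(\tilde s-s)$ is holomorphic in both variables. So $e^sh(-e^s)/Z(s)$ has principal part $-\sum_jh_js^{-j-1}$, and
$$
\frac{e^s}{\mathcal B(s)}e^{\xi(-e^s)}h(-e^s)\in s^{-2M_1}\mathcal E+s^{1-2M_2}\mathcal E=s^{-L}W_{M_1-M_2}.
$$
The function $(z+1)/(z-1)$ equals $\coth(s/2)$ at $z=e^s$ and $\tanh(s/2)$ at $z=-e^s$. Therefore $\tilde h=h\,(z+1)^L/(z-1)^L$ is admissible for (3.6), with
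$$
m=\max(N_1-N_2,\,N_2-N_1-1),\qquad n=\max(M_1-M_2,\,M_2-M_1-1).\tag{3.25}
$$
Terms of $a$ and $b$ beyond degrees $2m-1$ and $2n-1$ do not affect (3.6).

Suppose $\tau_0\ne0$. If $h_\infty=0$, then (W2) gives $h=0$, and so all $h_j$ vanish. Thus $\sigma_0\ne0$. If $h_\infty=1$, then $\tilde h=\mu_1$. The determinant formula for a rank-one perturbation, together with
$$
\frac1{e^s+e^{\tilde s}}-\frac1{e^{\tilde s}}=-\frac{e^{s-\tilde s}}{e^s+e^{\tilde s}},
$$
gives $h(0)=(-1)^L\sigma_1/\sigma_0$. By (3.7), $\sigma_1/\sigma_0=\tilde h(0)=\tau_1/\tau_0$.

Every pair $(m,n)$ occurs in (3.25). Take $N_1-N_2=m$, and take $M_1-M_2$ to be whichever of $n$ and $-n-1$ has the parity of $m$. Then choose a large $L$ of that parity. Theorem 4 is proved. ∎

## 4. Dynamics of rogue waves

In this section we prove Theorem 5 and compare it with the waves in [8].

### 4.1 Collapsing rogue waves

If $\tau_0$ has no real zero, then $u_{m,n}$ is smooth, and it is bounded by (2.5). Suppose instead that $\tau_0(\cdot,t_1)$ has a real root $x_1$ of multiplicity $k$. By (2.4),
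$$
u(x,t_1)\,u^*(-x,t_1)\sim-\frac k{(x-x_1)^2}.\tag{4.1}
$$
So $u(\cdot,t_1)$ has a pole at $x_1$ or at $-x_1$. Cancellation with the numerator cannot prevent collapse.

By (2.3), the roots of $\tau_0(\cdot,t)$ can be enumerated continuously for all real $t$. For large $|t|$, there are $d_m$ roots of the form $2it+o(|t|)$ and $d_n$ of the form $-2it+o(|t|)$. As $t$ runs from $-\infty$ to $+\infty$, the number of roots in the upper half-plane changes from $d_n$ to $d_m$. Hence at least $|d_m-d_n|$ roots meet the real axis.

The simplest example is $(m,n)=(1,0)$, where $e^{2it}u=1+1/(x-2it+ia_1)$. For $(m,n)=(2,0)$ and $a_1=0$, formula (2.2) gives
$$
e^{2it}u=1+\frac{3(2x-4it+1)^2}{4(x-2it)^3-3(x-6it)-12ia_2}.
$$
These are, up to sign, the first two type-II waves of [8].

In general, the denominators in [8] are binary Darboux determinants, for which (2.4) is the standard trace identity. So they are constant multiples of the corresponding $\tau_0$. Their leading terms, computed in [8], give the following indices.

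| Wave of order $n$ in [8] | Indices | Lower bound on real zeros of $\tau_0$ |
|---|---|---|
| Type I | $(n,n)$ | $0$ |
| Type II, $n\ge2$ | $(n,n-2)$ | $2n-1$ |
| Type III | $(n,n-1)$ | $n$ |

Thus types II and III collapse at every order and for all parameter values.

### 4.2 Bounded rogue waves

Let $m=n$ and $a=b$. The reflection $x\to-x$ interchanges $f_j^+$ and $f_j^-$, so it multiplies $\tau_k$ by a sign independent of $k$. Then $u$ is even in $x$, and the left side of (4.1) is nonnegative. So $\tau_0$ has no real zero.

The leading part (2.3) does not depend on the parameters and vanishes at no real point except the origin. Real zeros therefore stay in a compact set, locally uniformly in the parameters. Having no real zero is thus an open condition. This completes the proof of Theorem 5. ∎

For example, take $m=n=1$ and $a_1=-b_1=x_0$. Then $2\tau_0=4(x+ix_0)^2+16t^2+1$, and the wave is bounded exactly when $|x_0|<1/2$, as found in [8].

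By Theorems 2 and 5, every rogue wave with $\alpha>1/2$ that is smooth on the whole plane is some $u_{n,n}$. Its denominator has degree $n(n+1)$, as in the local NLS equation.

## 5. Summary and discussion

We have determined all rogue waves of (1.1) with decay exponent above $1/2$. They form one family with $m+n$ real parameters for each pair $(m,n)$, and these families also contain all rational solutions on the unit background, up to a constant phase. This proves the conjecture of [9] in a stronger form, in which rationality is a conclusion. At the exponent $1/2$, non-rational waves appear. By (2.5), the indices can be read off from the far field, and only the plane wave itself has $u-e^{-2it}=o(1/\rho)$. Unequal indices force collapse.

Two questions are left open. We have assumed that the derivatives of $u$ are bounded at infinity, and we do not know whether this follows from (2.1). For $m=n\ge2$, we have not found the exact boundary of the set of parameters that give bounded waves.
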